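\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\td}{td}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
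\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\hh}{\widehat{h}}

\title{Small points on isogenous abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a subvariety that dominates the base of an abelian scheme of maximal variation over the algebraic numbers. Dill showed that it is generically a union of torsion cosets if its torsion points on pairwise isogenous fibers are Zariski dense. We replace the torsion points by points of small N\'eron-Tate height, with no hypothesis of dimension or non-degeneracy. If the fibers have complex multiplication, or if the degrees of the isogenies involve only finitely many primes, the height may be as large as a small multiple of a Faltings height, and the points may be translated by a group of finite rank. For arbitrary isogenies, our bound loses a power of the degree. If the generic fiber is isotypic, this loss is confined to a set of degrees of arbitrarily small density.
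\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By Raynaud's theorem \cite{Ray}, an irreducible subvariety of an abelian variety over $\Qb$ with a Zariski dense set of torsion points is a torsion coset, i.e.\ a translate of an abelian subvariety by a torsion point. The Bogomolov conjecture, proved by Ullmo \cite{Ull} and Zhang \cite{Zh98}, draws the same conclusion from points of small height. Poonen \cite{Poo} and Zhang \cite{Zh00} then merged it with the Mordell-Lang conjecture.

Zannier conjectured a version of Raynaud's theorem in which the abelian variety moves through an isogeny class inside a family. After work of Habegger \cite{Hab}, Pila \cite{Pil}, and Gao \cite{Gao17}, its vertical half was proved over $\Qb$ by Dill (Theorem 1.2 in \cite{Dill}). The horizontal half is part of the Andr\'e-Pink-Zannier conjecture, proved for Shimura varieties of abelian type by Richard and Yafaev \cite{RY}. The same authors have since treated torsion points over $\CC$ and over the larger hybrid orbits \cite{RY26}, and a recent preprint of Richard \cite{Ric} treats groups of finite rank over $\Qb$. All of these statements belong to the Zilber-Pink conjecture, for whose current state we refer to \cite{ADEF} and the references there. That conjecture makes no assertion about points of small non-zero height. Such points are the subject of this article.

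We keep the following notation throughout. Let $S$ be an irreducible variety over $\Qb$ with geometric generic point $\xi$. Let $\pi: \cA \to S$ be a principally polarized abelian scheme of relative dimension $g \geq 1$ whose moduli map $S \to A_g$ is generically finite onto its image. Let $\cV \subset \cA$ be an irreducible closed subvariety with $\pi(\cV) = S$, and let $A_0$ be an abelian variety over $\Qb$. We write $\hh$ for the fiberwise N\'eron-Tate height. For an abelian variety $B$ over $\Qb$, we write $h(B)$ for the maximum of $1$ and its stable Faltings height.

Choose a quasi-finite dominant morphism $S' \to S$, with $S'$ irreducible, over which $\cA$ becomes isogenous to a product of abelian schemes $\mathcal{B}_j$ with simple geometric generic fibers. For $s \in S(\Qb)$, set
\[ h_{\ast}(s) = \min\{h(\mathcal{B}_{j,s'}); \ j \text{ arbitrary}, \ s' \in S'(\Qb) \text{ above } s\},\]
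and set $h_\ast(s) = 1$ if there is no such $s'$. Thus $h_\ast \geq 1$. If $\cA_\xi$ is isotypic, i.e.\ isogenous to a power of a simple abelian variety, then $h_\ast(s)$ is comparable to $h(\cA_s)$ on a dense open subset of $S$. The statement at which we aim is the following.

\begin{conj}[Bogomolov with isogenies]\label{conj}
Suppose that, for every $\epsilon > 0$, the points $x \in \cV(\Qb)$ with $\cA_{\pi(x)}$ isogenous to $A_0$ and $\hh(x) \leq \epsilon h_\ast(\pi(x))$ are Zariski dense in $\cV$. Then $\cV_\xi$ is a union of torsion cosets.
\end{conj}

We prove this when $A_0$ has complex multiplication (CM). For arbitrary $A_0$, we prove it with a loss that depends only on the large prime factors of the degree of the isogeny. Fix a finite set of primes $\cP$. For an isogeny $\varphi$, let $R(\varphi)$ be the largest divisor of $\deg \varphi$ that has no prime factor in $\cP$.

\begin{thm}\label{thm:main}
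There is a constant $\kappa$, depending only on $g$, with the following property. Suppose that, for every $\epsilon > 0$, the points $x \in \cV(\Qb)$ such that
\[ \hh(x) \leq \epsilon\, h_\ast(\pi(x))\, R(\varphi)^{-\kappa} \quad \text{for some isogeny } \varphi: A_0 \to \cA_{\pi(x)}\]
are Zariski dense in $\cV$. Then $\cV_\xi$ is a union of torsion cosets. If $A_0$ has CM, one can take $\kappa = 0$, so Conjecture \ref{conj} holds in this case.
\end{thm}

Dill's theorem is the case where the points have height $0$, and Zhang's theorem is the case where $S$ is a point. Both are used in the last step of our proof.

For isotypic $\cA_\xi$, the bound $\epsilon h_\ast$ has the optimal order of growth. Indeed, choose a generically finite dominant rational map $\cV \dashrightarrow S \times \mathbb{A}^k$ over $S$ and pull back the points whose last $k$ coordinates are roots of unity. Above any Zariski dense subset of $S(\Qb)$, this gives a Zariski dense set of points of $\cV$ with $\hh \leq c h_\ast$ for some constant $c$, whatever $\cV$ is.

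Whenever there is no loss, we can add a subgroup $\Gamma \subset A_0(\Qb)$ of finite rank. Given an isogeny $\varphi: A_0 \to \cA_{\pi(x)}$, we say that $x$ is \emph{$\epsilon$-close to $\varphi(\Gamma)$} if $\hh(x - \varphi(\gamma)) \leq \epsilon h_\ast(\pi(x))$ for some $\gamma \in \Gamma$. A \emph{constant point} of $\cA_\xi$ is the image of a $\Qb$-point of an abelian variety over $\Qb$ under a homomorphism to $\cA_\xi$.

\begin{thm}\label{thm:ml}
Suppose that, for every $\epsilon > 0$, the points of $\cV(\Qb)$ that are $\epsilon$-close to $\varphi(\Gamma)$ for some isogeny $\varphi$ with $R(\varphi) = 1$ are Zariski dense in $\cV$. Then each irreducible component of $\cV_\xi$ is a translate of a torsion coset by a constant point. If $A_0$ has CM, the condition $R(\varphi) = 1$ can be omitted.
\end{thm}

In the isotypic case, which includes the universal family and its fibered powers, we also obtain the optimal bound for every $A_0$ and most degrees. If $\cA_s$ is isogenous to $A_0$, let $N(s)$ be the smallest degree of an isogeny $A_0 \to \cA_s$.

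\begin{thm}\label{thm:density}
Suppose that $\cA_\xi$ is isotypic and that $\cV_\xi$ is not a union of torsion cosets. For every $\delta > 0$, there are $\epsilon > 0$ and a finite set $\mathcal{D}$ of squarefree natural numbers such that:
\begin{enumerate}
\item the multiples of the elements of $\mathcal{D}$ have density at least $1-\delta$ in $\N$;
\item the points $x \in \cV(\Qb)$ that are $\epsilon$-close to $\varphi(\Gamma)$ for some isogeny $\varphi$, and for which $N(\pi(x))$ is such a multiple, are not Zariski dense in $\cV$.
\end{enumerate}
\end{thm}

We do not prove Conjecture \ref{conj} in full. If $A_0$ does not have CM and $N(s)$ has only large prime factors, we obtain nothing beyond Theorem \ref{thm:main}. Our proofs are also ineffective in $\epsilon$.

Small points were combined with CM points and isogeny classes by Buium and Poonen \cite{BP} and by Baldi \cite{Bal}, but there they lie on a fixed abelian variety. In families, the height inequalities of \cite{Hab,GH,DGH} and the equidistribution theorems of \cite{Kue,YZ} require $\cV$ to be non-degenerate, which forces $\dim \cV \leq g$. The relative Bogomolov conjecture \cite{DGH2} concerns $\dim \cV < g$. Our results also apply, for example, to the universal theta divisor for $g \geq 2$, on which the torsion points of all fibers together are Zariski dense. For such a $\cV$, the uniform Bogomolov theorem \cite{GGK} bounds the number of isolated small points in each fiber, but does not exclude that every fiber has one.

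Homotheties, the main tool in \cite{Dill}, need not move a small point. We proceed as follows instead. A generic sequence of small points defines one point over an ultrapower of $\Qb$. In Section \ref{sec:defect}, we show that the defect, which counts the algebraic relations not explained by the group law, is bounded on all tuples of small points. In Section \ref{sec:core}, we deduce that all of these relations are carried by one canonical point, the core. Kummer theory attaches a canonical lattice to the core, and this prevents it from having many Hecke symmetries. In Section \ref{sec:galois}, we construct such symmetries from Galois automorphisms. The theorems are deduced in Section \ref{sec:proofs}.

Several ideas are borrowed. The core is modelled on Hrushovski's self-sufficient closure \cite{Hru}. Playing Galois conjugation against Hecke correspondences is the method of Edixhoven and Yafaev \cite{EY}. Unipotent limits as in Section \ref{sec:galois} come from homogeneous dynamics \cite{EMS}, which Richard and Yafaev applied to isogenies supported at finitely many primes in \cite{RY17}. The comparison of limit measures in Lemma \ref{lem:rank} follows DeMarco-Mavraki \cite{DM} and K\"uhne \cite{Kue2}, and Deligne pairings are used in a way similar to Lemma \ref{lem:coset} by Yuan \cite{Yuan} and Mavraki-Schmidt \cite{MS}.

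\section{Preliminaries}\label{sec:prelim}

We fix a non-principal ultrafilter on $\N$. The words ``almost all $n$'' and ``bounded'', limits in $n$, and the symbols $\ll$ and $o$ refer to it. Let $\Omega$ be the corresponding ultrapower of $\Qb$. It is algebraically closed and isomorphic to $\CC$ over $\Qb$. A variety, morphism, or point $Y$ over $\Omega$ is given by finitely many coefficients, so it has specializations $Y_n$ over $\Qb$ for almost all $n$. Conversely, a sequence of points or of subvarieties of bounded degree of the varieties $Y_n$ comes from a point or subvariety of $Y$. A sequence $\sigma = (\sigma_n)$ in $\Gal(\Qb/\Q)$ defines an automorphism of $\Omega$ with $\sigma(Y)_n = \sigma_n(Y_n)$.

If $Y$ is defined over a subfield $F$ of $\Omega$, the \emph{locus} of $y \in Y(\Omega)$ over $F$ is the smallest closed $F$-subvariety containing $y$. Its dimension is the transcendence degree $\td(y/F)$ of $F(y)$ over $F$. If $Y$ is the locus of $y$ over $\Qb$, each dense open subset of $Y$ contains almost all $y_n$. As there are countably many such subsets, we can extract a subsequence that is generic in the usual sense, and along which a given null sequence tends to $0$ in the usual sense.

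An abelian variety $B$ over $\Omega$ has a smallest algebraically closed field of definition $k(B)$, the algebraic closure of its field of moduli for any polarization. Models over algebraically closed subfields are unique, and homomorphisms and algebraic subgroups descend to them. We write $T(B)$ for the adelic Tate module. We write $\langle B \rangle$ for the class of abelian varieties over $\Omega$ whose simple isogeny factors all occur in $B$. A point $b \in B(\Omega)$ \emph{generates} $B$ if $\Z b$ is Zariski dense in $B$. Let $k(B,b)$ be the algebraic closure of $k(B)(b)$ and let $d(B,b)$ be its transcendence degree over $\Qb$.

A \emph{model} of $(B,b)$ is a spreading out to a polarized abelian scheme $\mathcal{B} \to T$ with a section $b$, where $T$ is a smooth quasi-projective variety over $\Qb$ whose function field has algebraic closure $k(B,b)$. The coordinates of a logarithm of $b$ in a basis of periods define the real analytic Betti map $\beta$ from the universal cover of $T(\CC)$ to $\R^{2\dim B}$. Its differential is $\CC$-linear as a map to the Lie algebra of the fiber. Pulling back the polarization by $d\beta$ gives a semi-positive $(1,1)$-form $\omega_b$ on $T(\CC)$. We call $(B,b)$ \emph{non-degenerate} if $\omega_b$ is positive definite somewhere, and hence on a dense open set. This includes the case $\dim T = 0$. A product of non-degenerate pairs is non-degenerate, since a model of it maps dominantly to models of the factors and generically finitely to their product.

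We now state the main results that we quote.

\begin{thm}\label{thm:nondeg}
Let $\mathcal{B} \to T$ be a model of $(B,b)$.
\begin{enumerate}
\item \textup{(Gao, Theorem 1.1 in \cite{Gao20})} If $b$ generates $B$ and $(B,b)$ is degenerate, then $d(B/B',b) < d(B,b) - \dim B'$ for some abelian subvariety $B'$.
\item \textup{(Dimitrov-Gao-Habegger, Theorems 1.6 and B.1 in \cite{DGH})} If $(B,b)$ is non-degenerate, there are $c_1, c_2 > 0$ such that $\hh(b(t)) \geq c_1h(\mathcal{B}_t) - c_2$ for all $t$ in a Zariski dense open subset of $T(\Qb)$.
\item \textup{(K\"uhne \cite{Kue}, Yuan-Zhang \cite{YZ})} If $(B,b)$ is non-degenerate and $(t_n)$ is a generic sequence in $T(\Qb)$ with $\hh(b(t_n)) \to 0$ in the usual sense, then the Galois orbits of the $t_n$ over a number field of definition equidistribute on $T(\CC)$ towards the probability measure proportional to $\omega_b^{\dim T}$.
\end{enumerate}
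\end{thm}

The next theorem collects facts from Chapters 4--6 of \cite{YZ} on adelic line bundles over quasi-projective varieties. Arithmetic intersection numbers are normalized to be independent of the number field, and geometric ones are written without bars. Both are non-negative for nef bundles.

\begin{thm}[Yuan-Zhang]\label{thm:yz}
Let $T$ be an irreducible quasi-projective variety of dimension $d$ over $\Qb$ and let $\bL, \bM$ be nef adelic $\Q$-line bundles on $T$.
\begin{enumerate}
\item On a polarized abelian scheme over a smooth $T$, the function $\hh$ is the height of a nef adelic line bundle. If $\bL$ is its pull-back by a section $b$ with $\omega_b^d \neq 0$, then $\cL^d > 0$.
\item If $\cL^d > 0$ and $h_{\bL}$ tends to $0$ along a generic sequence, then $\bL^{d+1} = 0$.
\item If $\bL^{d+1} > (d+1)\bL^d \cdot \bM$, then $h_{\bM} \leq h_{\bL}$ on a Zariski dense open set.
\item Let $T$ be smooth, let $f: \mathcal{W} \to T$ be flat and projective with integral geometric fibers of dimension $e$, and let $\overline{\mathcal{N}}$ be nef on $\mathcal{W}$. The Deligne pairing of $e+1$ copies of $\overline{\mathcal{N}}$ is nef on $T$. Its height at $t$ is $(\overline{\mathcal{N}}|_{\mathcal{W}_t})^{e+1}$, and its intersection number with $\bL^d$ is $\overline{\mathcal{N}}^{e+1} \cdot (f^\ast\bL)^d$.
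\end{enumerate}
\end{thm}

For a subvariety $W$ of an abelian variety, let $W^\circ$ be the complement in $W$ of all positive-dimensional cosets contained in $W$. Theorem 1.3 in \cite{GGK}, applied to $W-w$ inside the abelian subvariety that it generates, gives the following.

\begin{thm}[Gao-Ge-K\"uhne]\label{thm:ggk}
Let $W$ be an irreducible subvariety of a polarized abelian variety $B$ over $\Qb$. There are $c_3,c_4 > 0$, depending only on $\dim B$ and $\deg W$, such that for each $w \in W(\Qb)$, at most $c_4$ points $w' \in W^\circ(\Qb)$ satisfy $\hh(w'-w) \leq c_3$.
\end{thm}

Suppose that $W$ is irreducible over $\Omega$ and has finite stabilizer. As in Lemma 3.4 of \cite{Dill}, choose a prime $\ell$ that does not divide the order of the stabilizer, and let $Z$ be the union of the $W \cap (W+t)$ with $t$ of order $\ell$. Then $Z$ is a proper closed subset of $W$, it is defined over every algebraically closed field of definition of $W$, and
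\begin{equation}\label{eq:ueno}
W_n \backslash Z_n \subset W_n^\circ \quad \text{for almost all } n.
\end{equation}

\begin{thm}[Bosser-Gaudron, Th\'eor\`eme 1.3 in \cite{BG}]\label{thm:bg}
There are $c_5 > 0$ and $\kappa_0 \geq 1$, depending only on $g$, such that $\hh(b) \geq c_5\max\{[F:\Q],h(B)\}^{-\kappa_0}$ whenever $B$ is a polarized abelian variety of dimension at most $g$ over a number field $F$ and $b \in B(F)$ is not torsion.
\end{thm}

\begin{thm}[Ribet]\label{thm:kummer}
Let $B$ be an abelian variety over a finitely generated field $F$ of characteristic $0$ and let $b \in B(F)$ generate $B$. Then the Kummer homomorphism $\Gal(\bar{F}/F(B_{\tors})) \to T(B)$ attached to $b$ has open image.
\end{thm}

For number fields, see \cite{Rib} and Appendice 2 of \cite{Hin}. The general case follows by specialization; see also \cite{RY26}.

Finally, let $(G,X)$ be a Shimura datum and let $y \in X$ have Mumford-Tate group $M$. The \emph{Hecke orbit} of $[y,a] \in \Sh_{\cK}(G,X)(\CC)$ consists of the points $[y,a']$ with $a' \in G(\Af)$. Its \emph{generalized Hecke orbit} consists of the points $[\iota \circ y,a']$, where $\iota: M \to G$ is a homomorphism over $\Q$ with $\iota \circ y \in X$.

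\begin{thm}[Richard-Yafaev, Theorem 1.3 in \cite{RY}]\label{thm:ry}
In a Shimura variety of abelian type, the Zariski closure of a subset of a generalized Hecke orbit is a finite union of weakly special subvarieties.
\end{thm}

We also use two classical finiteness theorems. An isogeny class over a fixed number field contains finitely many isomorphism classes \cite{Fal,Zar}. An abelian variety has, up to automorphisms, finitely many polarizations of given degree \cite{NN}.

\section{The defect of a small point}\label{sec:defect}

Isogeny classes play no role in this section. We fix real numbers $\eta_n \in (0,1]$. A point $b$ of an abelian variety $B$ over $\Omega$ is called \emph{small} if
\[ \hh(f(b)_n) = o(\eta_n h(B'_n))\]
for every homomorphism $f$ from $B$ to a simple abelian variety $B'$. Heights are taken with respect to the specializations of some polarization. Its choice does not matter, because $\hh(f(b)_n) \ll \hh(b_n)$ for every homomorphism $f$ over $\Omega$ and any polarizations.

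Smallness is preserved by sums, products, homomorphisms, division by natural numbers, and automorphisms of $\Omega$ of the form $(\sigma_n)$. Every sequence of torsion points is small. The Faltings height is additive, is bounded from below in each dimension, and changes by at most $\frac{1}{2}\log\deg\varphi$ under an isogeny $\varphi$. Hence $h(B'_n) \ll h(B_n)$ for $B' \in \langle B\rangle$, and
\begin{equation}\label{eq:small}
\hh(b_n) = o(\eta_n h(B_n)) \quad \text{if } b \in B(\Omega) \text{ is small.}
\end{equation}

Let $\dim b$ be the dimension of the smallest algebraic subgroup that contains $b$. If $B$ is defined over an algebraically closed field $L \subset \Omega$, the \emph{defect} of $b$ over $L$ is
\[ \delta_L(b) = \dim b - \td(b/L) \geq 0.\]
Write $b' \preceq b$ if $kb' = f(b)$ for some $k \in \N$ and some homomorphism $f$. In that case $\td(b/L(b')) \leq \dim b - \dim b'$, so
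\begin{equation}\label{eq:mono}
b' \preceq b \quad \Longrightarrow \quad \delta_L(b') \leq \delta_L(b).
\end{equation}

\begin{prop}\label{prop:defect}
Let $L \subset \Omega$ be algebraically closed of finite transcendence degree and let $A$ be an abelian variety over $L$. Then $\delta_L$ is bounded on the set of all small points of all members of $\langle A \rangle$.
\end{prop}

We need two lemmas. In both, $(B_0,b_0)$ is a non-degenerate pair with $b_0$ small. We put $L_0 = k(B_0,b_0)$ and $d = d(B_0,b_0)$. Let $T$ be the base of a model, which we may shrink or replace by a cover, and let $t \in T(\Omega)$ be its generic point. Theorem \ref{thm:nondeg}(2) and \eqref{eq:small} show that $h(B_{0,n})$ is bounded. Therefore $\hh(b_n) \to 0$ for every small point $b$ of a member of $\langle B_0 \rangle$.

\begin{lem}\label{lem:coset}
Let $B \in \langle B_0\rangle$ and let $b \in B(\Omega)$ be small. Then the locus $W$ of $b$ over $L_0$ is a translate of an abelian subvariety.
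\end{lem}

\begin{proof}
Suppose not. After dividing by the stabilizer, $W$ has trivial stabilizer and dimension $e > 0$. Spread $W$ out to a flat family $\mathcal{W} \to T$ with integral geometric fibers. Let $\bL$ on $\mathcal{W}$ and $\bL_0$ on $T$ be the nef adelic line bundles with heights $\hh$ and $\hh \circ b_0$. We omit pull-backs from the notation.

The geometric degree of $\bL + \bL_0$ on $\mathcal{W}$ is at least $\cL^e \cdot \cL_0^d > 0$, and its height tends to $0$ along the generic sequence $(t_n,b_n)$. So $(\bL+\bL_0)^{d+e+1} = 0$ by Theorem \ref{thm:yz}(2). All terms in the expansion are non-negative, so they vanish. The Deligne pairing $\bM$ of $e+1$ copies of $\bL$ therefore satisfies $\bL_0^d \cdot \bM = 0$.

We claim that $h_{\bM}(t_n) \to 0$. For $d = 0$, this is the last equality. For $d > 0$, fix a rational $c > 0$ with $cd\,\cL_0^{d-1}\cdot\cM < \cL_0^d$. For $\epsilon > 0$, let $\bL_0(\epsilon)$ be the twist of $\bL_0$ by a constant that increases its height by $\epsilon$. Then
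\[ \bL_0(\epsilon)^{d+1} \geq (d+1)\epsilon\,\cL_0^d > (d+1)cd\epsilon\,\cL_0^{d-1}\cdot\cM = (d+1)\,\bL_0(\epsilon)^d\cdot c\bM.\]
By Theorem \ref{thm:yz}(3), we have $c\,h_{\bM}(t_n) \leq \hh(b_{0,n})+\epsilon$ for almost all $n$. As $c$ does not depend on $\epsilon$, the claim follows.

By Zhang's theorem on successive minima \cite{Zh95}, the essential minimum of $\hh$ on $W_n$ now tends to $0$. By \eqref{eq:ueno}, for each $\epsilon > 0$ and almost all $n$, the set $W_n^\circ$ contains infinitely many points of height at most $\epsilon$. This contradicts Theorem \ref{thm:ggk}.
\end{proof}

\begin{lem}\label{lem:rank}
Let $B \in \langle B_0 \rangle$ be simple. The group of small points in $B(L_0)$ has rank at most $4d\dim B$.
\end{lem}

\begin{proof}
If $B$ is defined over $\Qb$, a small point in $B(\Qb)$ has height $0$ and is torsion. This settles the case $d = 0$. Let $d > 0$ and let $b_1,\dots,b_m \in B(L_0)$ be small, where $m > 4d\dim B$. We may view them as sections over $T$, with Betti maps $\beta_1,\dots,\beta_m$. For $a \in \R^m$, put $\beta_a = \sum a_i\beta_i$ and let $\omega_a$ be the pull-back of the polarization by $d\beta_a$. This semi-positive form depends continuously on $a$ and vanishes exactly where $d\beta_a$ does.

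Let $a \in \Q^m$ and choose $k \in \N$ with $ka \in \Z^m$. The section $(kb_0,\sum ka_ib_i)$ is small and has Betti form $k^2(\omega_{b_0}+\omega_a)$, so it is non-degenerate. Apply Theorem \ref{thm:nondeg}(3) to this section and to $b_0$, along the same subsequence of $(t_n)$. It shows that
\begin{equation}\label{eq:ratio}
(\omega_{b_0}+\omega_a)^d/\omega_{b_0}^d
\end{equation}
is constant on the open set where $\omega_{b_0}$ is positive definite. By continuity, this holds for every $a \in \R^m$.

Fix a point of this open set. The differentials $d\beta_i$ at that point lie in a real vector space of dimension $4d\dim B < m$, so $d\beta_a$ vanishes there for some $a \neq 0$. For this $a$, the constant \eqref{eq:ratio} equals $1$. Since $\omega_a$ is semi-positive, it vanishes on the whole open set. By analytic continuation, $\beta_a$ is constant.

The monodromy of the logarithm of $b_i$ defines a class $z_i \in H^1(\pi_1(T(\CC)),\Z^{2\dim B})$. As $\beta_a$ is constant, $\sum a_iz_i$ vanishes with real coefficients. The fundamental group is finitely generated, so $\sum a_i'z_i = 0$ for some non-zero $a' \in \Z^m$. The section $b' = \sum a'_ib_i$ then has a single-valued logarithm. Hence each finite \'etale cover $[k]^{-1}(b') \to T$ has a section, and $b'$ is divisible by every $k$ in $B(\CC(T))$. As $B$ is simple, the Lang-N\'eron theorem shows that either $b' = 0$, or $B$ and $b'$ are both defined over $\Qb$. In both cases $b'$ is torsion.
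\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
Consider the non-degenerate pairs $(B,b)$ with $B \in \langle A \rangle$ and $b$ small. As $A$ has finitely many simple factors, a finite product $(B_0,b_0)$ of these pairs satisfies $B \in \langle B_0\rangle$ for all of them. Let $L_0 = k(B_0,b_0)$.

If a small point $b$ generates $B \in \langle B_0\rangle$, then by Lemma \ref{lem:coset}, $\delta_{L_0}(b)$ is the dimension of a quotient of $B$ that is generated by a small $L_0$-point. Lemma \ref{lem:rank} bounds the multiplicity of each simple factor in such a quotient. So $\delta_{L_0}(b) \leq c$ for a constant $c$.

Now let $b$ be any small point of any $B \in \langle A\rangle$. After passing to a multiple of $b$ and shrinking $B$, we may assume that $b$ generates $B$. Among the quotients $(B',b')$ of $(B,b)$, choose one that maximizes $\dim B' - d(B',b')$. It is non-degenerate by Theorem \ref{thm:nondeg}(1), so $B' \in \langle B_0\rangle$. If $l$ is the transcendence degree of $L$, then $d(B,b) \leq l + \td(b/L)$, while $d(B',b') \geq \td(b'/L_0)$. Thus
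\[ \delta_L(b) - l \leq \dim B - d(B,b) \leq \dim B' - d(B',b') \leq \delta_{L_0}(b') \leq c. \qedhere\]
\end{proof}

\section{The core and its symmetries}\label{sec:core}

The three theorems will be proved from the same data, which we fix for this section and the next. We are given a generic sequence $x_n \in \cV(\Qb)$ with images $s_n = \pi(x_n)$, isogenies $\varphi_n: A_0 \to \cA_{s_n}$, points $\gamma_n \in \Gamma$, and numbers $\eta_n \in (0,1]$ such that
\begin{equation}\label{eq:data}
\hh(x_n - \varphi_n(\gamma_n)) = o(\eta_n h_\ast(s_n)).
\end{equation}
Let $x \in \cV(\Omega)$ and $s \in S(\Omega)$ be the resulting points. Let $L$ be the algebraic closure of $\Qb(s)$ in $\Omega$ and put $A = \cA_s$. We identify $A$ with $\cA_\xi$. The locus of $x$ over $L$ is an irreducible component of $\cV_\xi$, and the other components are its conjugates over $\Qb(S)$.

For $\beta \in \End(A_0)$, the sequence $\varphi_n(\beta\gamma_n)$ defines a point $u_\beta \in A(\Omega)$. Let $u \in A^r(\Omega)$ be the tuple of the $u_\beta$ as $\beta$ runs over a basis of $\End(A_0)$. A point $b$ of some $B \in \langle A \rangle$ is called \emph{admissible} if $kb = f(u)+z$ with $k \in \N$, $f \in \Hom(A^r,B)$, and $z$ small. Admissibility passes to products and from $b$ to any $b' \preceq b$ in a member of $\langle A\rangle$. By \eqref{eq:data}, the point $x$ is admissible.

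By \eqref{eq:mono}, we have $\delta_L(b) \leq \delta_L(u,z) \leq rg + \delta_L(z)$. So Proposition \ref{prop:defect} bounds the defect of admissible points. Among the admissible points of maximal defect, choose one, $w$, for which $\dim w$ is minimal. We call it the \emph{core}. After passing to a multiple, we assume that $w$ generates an abelian variety $C \in \langle A\rangle$. Let $W$ be its locus over $L$.

\begin{lem}\label{lem:core}
\begin{enumerate}
\item The stabilizer of $W$ is finite.
\item Let $w'$ be admissible of maximal defect and generate $C'$, where $\dim C' = \dim C$. Then a unique quasi-isogeny $C' \to C$ maps $w'$ to $w$ modulo torsion.
\item If $C$ and $w$ are defined over $\Qb$, each component of $\cV_\xi$ is a translate of a torsion coset by a constant point. If $C = 0$, each component is a torsion coset.
\end{enumerate}
\end{lem}

\begin{proof}
Dividing by the stabilizer of $W$ does not change the defect, so (1) follows from the minimality of $\dim w$.

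For (2), let $D$ be the identity component of the Zariski closure of $\Z(w,w')$, and let $v$ be the image of $(w,0)$ in $(C \times C')/D$. Then $v \preceq w$, $v \preceq w'$, and $\dim v + \dim D = \dim w + \dim w'$. Since $v$ is algebraic over both $L(w)$ and $L(w')$, we have $\td(v/L)+\td((w,w')/L) \leq \td(w/L)+\td(w'/L)$. Therefore
\[ \delta_L(v) + \delta_L(w,w') \geq \delta_L(w)+\delta_L(w').\]
So $v$ has maximal defect, and $\dim v \geq \dim w$. It follows that $\dim D \leq \dim C$. As $D$ surjects onto $C$ and $C'$, it defines the required quasi-isogeny. This is unique because $w'$ generates $C'$.

For (3), let $D$ be the Zariski closure of $\Z(x,w)$ in $A \times C$. By \eqref{eq:mono} and maximality, $\delta_L(x,w) = \delta_L(w) = \dim C$. So $\td(x/L) = \dim D - \dim C$, and the locus of $x$ is a component of the fiber of $D$ over $w$. Choose $f: C \to A$ and $k \in \N$ such that $(f,[k])$ maps $C$ into $D$, and choose $w' \in C(\Qb)$ with $kw' = w$. The fiber is the translate of an algebraic subgroup of $A$ by the constant point $f(w')$, which is $0$ if $C = 0$.
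\end{proof}

It remains to show that the core is constant. For this, we split the base into factors, using the standard theory of Shimura varieties and their canonical models \cite{Del71}. Let $V_\Z = \Z^{2g}$ be the standard symplectic lattice and put $V = V_\Z \otimes \Q$. Let $(G,X)$ be the subdatum of the Siegel datum defined by the generic Mumford-Tate group of $\cA$, and let $\cK \subset G(\Af)$ be the principal congruence subgroup of level $3$. We replace $S$ by a quasi-finite dominant cover and lift the $s_n$, which changes neither $L$ nor $A$. Then $\cA$ is the pull-back of the universal family under a quasi-finite morphism from $S$ to the component of $\Sh_{\cK}(G,X)$ that is the image of $X^+ \times \{1\}$. Abelian subvarieties of $A$ correspond to subrepresentations of $V$, and endomorphisms of $A$ extend to $\cA$.

Write the image of $s_n$ as $[y_n,1]$ with $y_n \in X^+$. This identifies $H_1(\cA_{s_n}(\CC),\Z)$ with $V_\Z$. Let $M$ be the Mumford-Tate group of $A_0$. Conjugation by $\varphi_n$ is an isomorphism $\iota_n$ from $M$ onto the Mumford-Tate group of $y_n$, which is a subgroup of $G$. In particular, the $[y_n,1]$ lie in one generalized Hecke orbit.

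Let $G^{\mathrm{ad}} = \prod G_i$ be the decomposition into $\Q$-simple factors, with Lie algebras $\mathfrak{g}_i \subset \End(V)$. Let $\cK_i \subset G_i(\Af)$ be the stabilizer of the lattice $(\mathfrak{g}_i \cap \End V_\Z) \otimes \hat{\Z}$. Then $S$ maps to a component $S_i$ of $\Sh_{\cK_i}(G_i,X_i)$. For a set $I$ of indices, put $G_I = \prod_{i \in I}G_i$ and $S_I = \prod_{i \in I}S_i$. Let $s_I \in S_I(\Omega)$ be the image of $s$, and let $L_I$ be the algebraic closure of $\Qb(s_I)$.

A weakly special subvariety of $\prod S_i$ that is Hodge generic is the product of some of the $S_i$ with a point. So by Theorem \ref{thm:ry}, there is a set $I_0$ such that $s_{I_0}$ is a generic point of $S_{I_0}$ over $\Qb$ and $L = L_{I_0}$. From now on, $I$ denotes a minimal subset of $I_0$ such that
\begin{equation}\label{eq:I}
C \text{ is defined over } L_I \quad \text{and} \quad \td(w/L_I) = \td(w/L).
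\end{equation}
Thus $W$ is defined over $L_I$.

We choose a number field $K$ that contains the reflex field of $(G,X)$. We require that $S$, $\cA$ with its polarization and endomorphisms, the $S_i$, the above morphisms, and $A_0$ with all its endomorphisms and polarizations be defined over $K$. We also require that every point of $\Gamma$ have a multiple in $A_0(K)$. Write $\Gal_K = \Gal(\Qb/K)$, and let $\rho = (\rho_p)_p$ be its representation on $T(A_0)$. By theorems of Deligne \cite{Del82} and Serre \cite{Ser,Ser13}, we can enlarge $K$ so that
\begin{equation}\label{eq:serre}
\rho(\Gal_K) = \prod_p \rho_p(\Gal_K) \subset M(\Af)
\end{equation}
and so that the Zariski closure $M_p$ of $\rho_p(\Gal_K)$ is connected for every $p$.

A \emph{symmetry} is an automorphism $\sigma$ of $\Omega$ over $K$ with the following two properties: $\sigma(s_I)$ lies in the Hecke orbit of $s_I$, and there is a quasi-isogeny $\theta_\sigma: \sigma(C) \to C$, necessarily unique, that maps $\sigma(w)$ to $w$ modulo torsion. Hecke correspondences are finite and defined over $K$. Hence the symmetries form a group $\cS$, and $\sigma(L_J) = L_J$ for all $\sigma \in \cS$ and $J \subset I$.

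\begin{prop}\label{prop:finite}
The orbit of $s_I$ under $\cS$ is finite.
\end{prop}

The proof rests on the following lemma.

\begin{lem}\label{lem:lattice}
After replacing $(C,w)$ by its image under an isogeny, every $\theta_\sigma$ is an isomorphism.
\end{lem}

\begin{proof}
The $\Q$-vector space $\Hom(\Q,C(\Omega))$ contains $T(C) \otimes \Q = \Hom(\Q,C_{\tors})$. By the uniqueness of $\theta_\sigma$, the maps $\sigma_\ast = \theta_\sigma \circ \sigma$ define an action of $\cS$ on both spaces. Choose $\tilde{w} \in \Hom(\Q,C(\Omega))$ with $\tilde{w}(1) = w$. Then $c(\sigma) = \sigma_\ast\tilde{w}-\tilde{w}$ is a cocycle with values in $T(C) \otimes \Q$.

Let $\mathcal{N}$ be the normal subgroup of $\cS$ that acts trivially both on $T(C) \otimes \Q$ and on the Hecke orbit of $s_I$. On $\mathcal{N}$, the cocycle is a homomorphism and satisfies $c(\sigma\nu\sigma^{-1}) = \sigma_\ast c(\nu)$. So $c(\mathcal{N})$ is an $\cS$-stable subgroup. It suffices to show that it is commensurable with $T(C)$. Indeed, a rational multiple of it is then the Tate module of an isogenous quotient of $C$, and a quasi-isogeny that identifies Tate modules is an isomorphism.

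First, let $a$ be a generic point of $A$ over $L(w)$, so that $(w,a)$ generates $C \times A$. Let $F' \supset K(s)$ be a finitely generated field of definition of $C$, $w$, and $a$. An automorphism of $\Omega$ that fixes $F'$ and the torsion of $C \times A$ fixes the points above $s$ in the Siegel tower. The tower $\Sh(G,X)$ embeds into the latter, so the automorphism fixes a point above $s_I$ in the tower for $G_I$, and hence the whole Hecke orbit of $s_I$. It therefore lies in $\mathcal{N}$. By Theorem \ref{thm:kummer}, $c(\mathcal{N})$ contains an open subgroup of $T(C)$.

Next, let $F$ be a finite extension of $K(s_I)$ over which $C$, a polarization of $C$, the points of $C[3]$, and $W$ are defined. The $\nu \in \mathcal{N}$ that fix $F$ form a subgroup of finite index. For such $\nu$, the quasi-isogeny $\theta_\nu$ acts on $T(C) \otimes \Q$ as $\nu^{-1}$. So it is an automorphism of $C$ that fixes $C[3]$ and multiplies the Weil pairing by a unit of $\hat{\Z}$. This unit is a ratio of two polarizations, hence a positive rational number, hence $1$. An automorphism of a polarized abelian variety that fixes the $3$-torsion is trivial, so $\theta_\nu = 1$.

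It follows that $\nu(w) = w + t$ with $t = c(\nu)(1) \in C_{\tors}$. Comparing loci over $L_I$, we find $W = \nu(W) = W+t$. By Lemma \ref{lem:core}(1), there are finitely many such $t$. So $c(\mathcal{N})$ has finite image in $(T(C) \otimes \Q)/T(C)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
We normalize $C$ as in Lemma \ref{lem:lattice}. Let $J$ be the set of $i \in I_0$ such that $\mathfrak{g}_i$ acts non-trivially on the representation of $G$ attached to $C$. The period map of $C$ on $\prod_{i \in I_0}X_i^+$ factors through an injective map on $\prod_{i \in J}X_i^+$. So $k(C) = L_J$, and $J \subset I$.

Fix a polarization of $C$. All $\sigma(C)$ with $\sigma \in \cS$ are isomorphic to $C$, so by \cite{NN} the moduli point of $C$ has a finite orbit. The same then holds for $s_J$, which is algebraic over this point. Put $I' = I \backslash J$ and $s' = s_{I'}$, and suppose that the orbit of $s'$ is infinite. We will contradict the minimality of $I$.

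The variety $S_{I'}$ is the quotient of a Hermitian domain by an arithmetic subgroup $\Delta$ of $G_{I'}(\Q)^+$, and $s'$ is a generic point of it over $L_J$. For $\sigma \in \cS$, the locus of $(s',\sigma(s'))$ over $L_J$ is therefore the Hecke correspondence of a double coset $\Delta a \Delta$ with $a \in G_{I'}(\Q)^+$, and
\begin{equation}\label{eq:degree}
[L_J(s',\sigma(s')):L_J(s')] = [\Delta:\Delta \cap a^{-1}\Delta a].
\end{equation}
Infinitely many double cosets occur, and this forces the degrees \eqref{eq:degree} to be unbounded. To see this, suppose that they are bounded. As $\Delta$ is finitely generated, one subgroup $\Delta'$ of finite index then satisfies $a\Delta'a^{-1} \subset \Delta$ for all these $a$. By Borel's density theorem, $\Delta'$ and $\Delta$ span full lattices in the subalgebra of $\End(\Lie G_{I'})$ spanned by $G_{I'}(\Q)$. The group $G_{I'}$ acts on this algebra by conjugation, faithfully and with determinant $1$, and $a$ maps the first lattice into the second. This leaves only finitely many cosets $a\Delta$.

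The isomorphisms $\theta_\sigma$ and the torsion points of $C$ are defined over $L_J$. So the field $E = L_J(w)$ is stable under $\cS$. As $E(s')$ is finitely generated over $L_J(s')$, the algebraic closure of $L_J(s')$ in it is a finite extension. Hence the degrees
\[ [E(s',\sigma(s')):E(s')] = [E(\sigma^{-1}(s'),s'):E(\sigma^{-1}(s'))]\]
are also unbounded. The conjugates of $s'$ over $E(\sigma^{-1}(s'))$ lie in the Hecke orbit of $s'$. So the set $\Sigma$ of points in this Hecke orbit that are conjugate to $s'$ under $\Aut(\Omega/E)$ is infinite.

Let $Y$ be the locus of $s'$ over $E$; it contains $\Sigma$. By Theorem \ref{thm:ry}, applied over $\Omega \simeq \CC$, it contains a positive-dimensional weakly special subvariety through a point of $\Sigma$. After conjugating over $E$, we may assume that this point is $s'$. Since $s'$ is Hodge generic, $Y$ contains $S_j \times \{s_{I' \backslash \{j\}}\}$ for some $j \in I'$. Thus $s_{\{j\}}$ is a generic point of $S_j$ over $L_{I \backslash \{j\}}(w)$. By the symmetry of algebraic independence, $\td(w/L_{I \backslash \{j\}}) = \td(w/L_I)$. As $j \notin J$, the set $I \backslash \{j\}$ satisfies \eqref{eq:I}, a contradiction.
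\end{proof}

\section{Galois automorphisms as Hecke operators}\label{sec:galois}

We now translate Proposition \ref{prop:finite} into a statement on the isogenies $\varphi_n$. Let $A_I \subset A$ be the sum of those isotypic components that are defined over $L_I$, and let $V_I \subset V$ be the corresponding subrepresentation. Then $C \in \langle A_I \rangle$. Put
\[ U = V_I \oplus \bigoplus_{i \in I}\mathfrak{g}_i, \qquad \Lambda = \prod_p \Lambda_p = \Big((V_I \cap V_\Z) \oplus \bigoplus_{i \in I}(\mathfrak{g}_i \cap \End V_\Z)\Big) \otimes \hat{\Z}.\]
Let $r_n: M \to \GL(U)$ be the composite of $\iota_n$ with the action of $G$. Through $\varphi_n$, each $r_n$ is a subrepresentation of the fixed representation $V_0 \oplus \End(V_0)$ of $M$, where $V_0 = H_1(A_0(\CC),\Q)$. For each $n$, the group $\Gal_K$ acts on $U \otimes \Af$ by $r_n \circ \rho$.

\begin{prop}\label{prop:rigid}
\begin{enumerate}
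\item For each prime $p$, there is an open subgroup of $\Gal_K$ that stabilizes $\Lambda_p$ for almost all $n$. Almost all the groups $r_n(\rho_p(\Gal_K))$ lie in one compact subset of $\GL(U \otimes \Q_p)$.
\item For all but finitely many $p$, the group $\Gal_K$ stabilizes $\Lambda_p$ for almost all $n$.
\item If $A_0$ has CM, then $I = \emptyset$.
\end{enumerate}
\end{prop}

For $\tau \in \Gal_K$, we have
\begin{equation}\label{eq:recip}
\tau(s_{I,n}) = [y_n,\iota_n(\rho(\tau))],
\end{equation}
where both entries are projected to the factors in $I$. In the Siegel tower, this formula for $\tau([y_n,1])$ follows from the moduli interpretation: up to isogeny, the point is $A_0$ with a $K$-rational polarization and the level structure $\varphi_n^{-1}$. The formula descends to the subtower $\Sh(G,X)$, and then to $S_I$. We also note that, on rational Tate modules,
\begin{equation}\label{eq:psi}
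\tau(\varphi_n) \circ \varphi_n^{-1} = \tau \circ \iota_n(\rho(\tau))^{-1}.
\end{equation}
This quasi-isogeny $\cA_{s_n} \to \cA_{\tau(s_n)}$ respects the polarizations, since all polarizations of $A_0$ are defined over $K$. By \eqref{eq:psi}, it commutes with the endomorphisms of $\cA$.

\begin{lem}\label{lem:sym}
Let $\sigma = (\sigma_n)$ be a sequence in $\Gal_K$ and let $\alpha \in M(\Q)$ be central. If almost all $r_n(\alpha^{-1}\rho(\sigma_n))$ lie in one compact subset of $\GL(U \otimes \Af)$, then $\sigma \in \cS$.
\end{lem}

\begin{proof}
Since $\iota_n(\alpha) \in G(\Q)$ fixes $y_n$, we have $\sigma_n(s_{I,n}) = [y_n,\iota_n(\alpha^{-1}\rho(\sigma_n))]$. The second entry stays in a compact subset of $G_I(\Af)$, and so in one coset of $\prod_{i \in I}\cK_i$ for almost all $n$. Therefore $(s_I,\sigma(s_I))$ lies on a Hecke correspondence. In particular, $\sigma(L_I) = L_I$.

Consider $\psi_n = \sigma_n(\varphi_n) \circ \alpha \circ \varphi_n^{-1}$. It commutes with the endomorphisms of $\cA$ and multiplies the polarization by a rational number that depends only on $\alpha$. By \eqref{eq:psi} and the hypothesis, there is $k \in \N$ such that $k\psi_n$ restricts to an isogeny $A_{I,n} \to \sigma_n(A_{I,n})$ for almost all $n$. The graphs of these isogenies have bounded degree. So the $\psi_n$ define a quasi-isogeny $\psi: A_I \to \sigma(A_I)$ over $\Omega$. In particular, $\sigma(C) \in \langle A \rangle$.

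Let $e \in \End(A)$ be a non-zero multiple of the projector onto $A_I$, and let $\beta \in \End(A_0)$. As $\sigma_n$ fixes $\beta\gamma_n$ modulo torsion, we have
\[ \sigma_n(e\varphi_n(\beta\gamma_n)) = \psi_n(e\varphi_n(\alpha^{-1}\beta\gamma_n)) \quad \text{in } \cA_{\sigma_n(s_n)}(\Qb) \otimes \Q.\]
Here $\alpha^{-1}\beta \in \End(A_0) \otimes \Q$, and sequences of torsion points are small. So $\sigma(eu_\beta)$ is admissible. Every homomorphism $A \to C$ has a multiple that factors through $e$, and $\sigma$ preserves smallness. It follows that $\sigma(w)$ is admissible. Finally, \eqref{eq:I} gives
\[ \td(\sigma(w)/L) \leq \td(\sigma(w)/L_I) = \td(w/L_I) = \td(w/L).\]
So $\sigma(w)$ has maximal defect, and Lemma \ref{lem:core}(2) provides $\theta_\sigma$.
\end{proof}

Call a lattice $\Lambda' \subset U \otimes \Af$ \emph{attained} if, for almost all $n$, it lies in the orbit of $\Lambda$ under $r_n(\rho(\Gal_K))$.

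\begin{lem}\label{lem:attained}
Only finitely many lattices are attained.
\end{lem}

\begin{proof}
Let $O_n$ be the orbit of $\Lambda$; it is finite. By \eqref{eq:recip}, there is an equivariant map $r_n(\rho(\tau))\Lambda \mapsto \tau(s_{I,n})$ from $O_n$ to $S_I(\Qb)$. We first show that its fibers have bounded size.

The point $y_n$ defines a Hodge structure on $U$, polarized by the symplectic form and the Killing forms. Let $Z_n$ be the set of automorphisms $z$ of this polarized rational Hodge structure with $z\Lambda \in O_n$. These commute with $r_n(M)$, so $Z_n$ is a group. It is finite, as $O_n$ is finite and a polarized integral Hodge structure has finitely many automorphisms. Minkowski's theorem on finite subgroups of $\GL(U)$ bounds $|Z_n|$ independently of $n$.

The moduli point of the polarized abelian variety $A_I$ is algebraic over $K(s_I)$. So a subgroup of bounded index in the stabilizer of $s_{I,n}$ also fixes the moduli point of $A_{I,n}$. For $\tau$ in this subgroup, we have $r_n(\rho(\tau))\Lambda = z\Lambda$ for some $z \in Z_n$. On the $\mathfrak{g}_i$, this follows from \eqref{eq:recip}. On $V_I$, it follows by composing \eqref{eq:psi} with a polarized isomorphism $\tau(A_{I,n}) \simeq A_{I,n}$. Hence the fibers have at most $c$ elements, with $c$ independent of $n$.

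If $\Lambda'$ is attained, choose $\sigma_n$ with $r_n(\rho(\sigma_n))\Lambda = \Lambda'$. By Lemma \ref{lem:sym} with $\alpha = 1$, this sequence is a symmetry. Thus $m$ attained lattices give at least $m/c$ points in the $\cS$-orbit of $s_I$, which is finite by Proposition \ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
For (1), choose a lattice $\mathfrak{p} \subset p^2\End(T_pA_0)$ in the Lie algebra of $\rho_p(\Gal_K)$ such that $\exp(\mathfrak{p}) \subset \rho_p(\Gal_K)$. Let $j_n \geq 0$ be the smallest integer with $dr_n(p^{j_n}\mathfrak{p}) \subset p^2\End(\Lambda_p)$. Then $\exp(p^{j_n}\mathfrak{p})$ stabilizes $\Lambda_p$, so the first assertion follows if $j_n$ is bounded.

Suppose that $j_n \to \infty$. Choose $Y_n \in \mathfrak{p}$ such that $Q_n = dr_n(p^{j_n}Y_n)$ lies in the compact set $p^2\End(\Lambda_p) \backslash p^3\End(\Lambda_p)$, and let $Q \neq 0$ be the limit of the $Q_n$. The eigenvalues of $dr_n(Y_n)$ are eigenvalues of $Y_n$ or differences of two of them. So those of $Q_n$ tend to $0$, and $Q$ is nilpotent.

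Fix $k \in \N$. By \eqref{eq:serre}, for almost all $n$ there is $\sigma_n$ such that $\rho(\sigma_n)$ equals $\exp(p^{j_n-k}Y_n)$ at $p$ and $1$ elsewhere. Then
\[ r_n(\rho_p(\sigma_n)) = \exp(p^{-k}Q_n) \longrightarrow \exp(p^{-k}Q),\]
as one sees by using an operator norm in which the nilpotent matrix $p^{-k}Q$ has norm less than $p^{-2}$. Hence the lattice with components $\exp(p^{-k}Q)\Lambda_p$ at $p$ and $\Lambda_\ell$ at $\ell \neq p$ is attained. The matrices $\exp(p^{-k}Q)$ are unbounded as $k$ grows, contradicting Lemma \ref{lem:attained}.

So an open subgroup of $\rho_p(\Gal_K)$ stabilizes $\Lambda_p$ for almost all $n$. It is Zariski dense in the connected group $M_p$. Each $m \in M_p(\Q_p)$ therefore acts on $(V_0 \oplus \End V_0) \otimes \Q_p$ as a linear combination of elements of this subgroup. Consequently,
\begin{equation}\label{eq:bounded}
r_n(m) \text{ and } r_n(m)^{-1} \text{ are bounded for each } m \in M_p(\Q_p).
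\end{equation}
Applying this to finitely many coset representatives proves the second assertion.

If $\Gal_K$ moves $\Lambda_p$ for almost all $n$, then by (1) and \eqref{eq:serre}, some lattice that differs from $\Lambda$ exactly at $p$ is attained. So (2) follows from Lemma \ref{lem:attained}.

For (3), we use the theory of complex multiplication \cite{ST,Poh}. The group $M$ is a torus and $M_p = M_{\Q_p}$ for all $p$. Let $\sigma$ be a Frobenius element at a place of good reduction above a prime $p$. Then there is $\alpha \in M(\Q)$ with $\rho_\ell(\sigma) = \alpha$ for all $\ell \neq p$. Thus $m = \alpha^{-1}\rho(\sigma)$ lies in $M(\Q_p)$. By the Chebotarev density theorem, we can choose the place so that $\chi(\alpha)$ is not a root of unity for any of the finitely many non-trivial characters $\chi$ of $M$ that occur in $\End(V_0)$. By \eqref{eq:bounded} and Lemma \ref{lem:sym}, the constant sequence $\sigma$ is a symmetry.

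Suppose that $i \in I$. The Hodge structure $y_n$ is non-trivial on $\mathfrak{g}_i$. So a non-trivial character $\chi$ occurs in the action $r_n$ on $\mathfrak{g}_i$, together with all its Galois conjugates. The number $\chi(\alpha)$ is a quotient of two Frobenius eigenvalues, so it has absolute value $1$ at all places not above $p$. By Kronecker's theorem, one of its conjugates is not a $p$-adic unit. Since $\rho_p(\sigma)$ lies in a compact group, $r_n(m)$ has an eigenvalue on $\mathfrak{g}_i$ that is not a unit. Hence, for $k \geq 1$, the image of $\iota_n(m^k)$ in $G_i(\Af)$ is not in $\cK_i$.

As in the proof of Lemma \ref{lem:sym}, the pair $(s_{\{i\}},\sigma^k(s_{\{i\}}))$ then lies on the Hecke correspondence of an element outside $\cK_i$. Such a correspondence does not relate a Hodge generic point to itself, since a Hodge generic point of $X_i$ has trivial stabilizer in the adjoint group $G_i(\Q)$. So no $\sigma^k$ with $k \geq 1$ fixes $s_I$. This contradicts Proposition \ref{prop:finite}.
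\end{proof}

\section{Bogomolov with isogenies}\label{sec:proofs}

We now deduce the theorems of the introduction. Enumerate the proper closed subsets of $\cV$ over $\Qb$. In each proof, we take $\epsilon = 1/n$ and pick $x_n$ in the relevant Zariski dense set, outside the first $n$ of these subsets. This gives data as in \eqref{eq:data}, and we use the notation of Sections \ref{sec:core} and \ref{sec:galois}.

\begin{proof}[Proof of Theorem \ref{thm:ml}]
Here $\eta_n = 1$. We claim that $I = \emptyset$. If $A_0$ has CM, this is Proposition \ref{prop:rigid}(3). So suppose that $R(\varphi_n) = 1$ for all $n$.

Let $\tilde{G}$ be the simply connected cover of $\prod_{i \notin I}G_i$; it maps to $G$. Let $p \in \cP$. The compact group $H_n = \iota_n(\rho_p(\Gal_K))$ fixes a point of the Bruhat-Tits building of $\tilde{G}$ over $\Q_p$, on which $\tilde{G}(\Q_p)$ acts cocompactly. So there are $a_{n,p}$ in the image of $\tilde{G}(\Q_p)$ such that the groups $a_{n,p}^{-1}H_na_{n,p}$ map into one compact subset of $\prod_{i \notin I}G_i(\Q_p)$. They also map into one compact subset of $G_I(\Q_p)$ by Proposition \ref{prop:rigid}(1), and into the unique maximal compact subgroup of $G^{\mathrm{ab}}(\Q_p)$. Hence they lie in one compact subset of $G(\Q_p)$.

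The stabilizer of $a_{n,p}(V_\Z \otimes \Z_p)$ therefore has bounded index in $\rho_p(\Gal_K)$. This compact $p$-adic Lie group has finitely many open subgroups of each index. Put $a_n = (a_{n,p})_{p \in \cP}$. Since $R(\varphi_n) = 1$, there is a number field $K'$ such that $\iota_n(\rho(\Gal_{K'}))$ stabilizes $a_n(V_\Z \otimes \hat{\Z})$ for almost all $n$. The principally polarized abelian variety at $[y_n,a_n]$ thus has a model that is $K'$-isogenous to $A_0$. By the finiteness theorems recalled in Section \ref{sec:prelim}, these $[y_n,a_n]$ form a finite subset of $\Sh_{\cK}(G,X)$. Their images in $S_I$ are the $s_{I,n}$. As $s_I$ is generic, the claim follows.

So $C$ and $W$ are defined over $\Qb$. Let $\Gamma'$ be the division group of $\Hom(A_0,C)\Gamma$; it has finite rank. Since $w$ is admissible, $w_n$ is the sum of a point of $\Gamma'$ and a point whose height tends to $0$. Such points are thus Zariski dense in $W$ for every positive bound on the height. By the theorem of Poonen and Zhang \cite{Poo,Zh00}, this forces $W$ to be a translate of an abelian subvariety. By Lemma \ref{lem:core}(1), it is a point. So $w \in C(\Qb)$, and Lemma \ref{lem:core}(3) applies.
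\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $\Gamma = 0$, so that $w$ is small. By Lemma \ref{lem:core}(3), it suffices to show that $w$ is torsion, since then $C = 0$. If $A_0$ has CM, take $\eta_n = 1$. The preceding proof gives $w \in C(\Qb)$, and a small point in $C(\Qb)$ is torsion.

In general, put $\kappa = 2g\kappa_0+1$ with $\kappa_0$ as in Theorem \ref{thm:bg}, and put $R_n = R(\varphi_n)$ and $\eta_n = R_n^{-\kappa}$. By Proposition \ref{prop:rigid}(1), there is a number field $K' \supset K$ such that $\Gal_{K'}$ stabilizes $\Lambda_p$ for all $p \in \cP$ and almost all $n$. An element of $\Gal_{K'}$ that also stabilizes the prime-to-$\cP$ part of $\ker\varphi_n$ stabilizes $\Lambda$, so it fixes $s_{I,n}$. There are at most $R_n^{2g}$ subgroups of order $R_n$ in $A_0$, whence $[K(s_{I,n}):\Q] \ll R_n^{2g}$.

Fix an isogeny from $C$ to a product of simple polarized abelian varieties. Together with $W$, it is defined over a finite extension of $K(s_I)$. So its specializations and the $W_n$ are defined over number fields $F_n$ with
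\begin{equation}\label{eq:Fn}
[F_n:\Q] \ll R_n^{2g}.
\end{equation}

Let $B_n \subset A_0$ be the identity component of $\varphi_n^{-1}(A_{I,n})$; it is defined over $K$. The $\cP$-part of the kernel of $B_n \to A_{I,n}$ is stable under $\Gal_{K'}$. The quotient of $B_n$ by it lies in one of finitely many $K'$-isogeny classes, so it has bounded height. It maps to $A_{I,n}$ by an isogeny of degree at most $R_n$. Hence $h(C_n) \ll h(A_{I,n}) \ll 1+\log R_n \leq R_n$, and \eqref{eq:small} gives
\begin{equation}\label{eq:wn}
\hh(w_n) = o\big(R_n^{-2g\kappa_0}\big).
\end{equation}

By Lemma \ref{lem:core}(1) and \eqref{eq:ueno}, the point $w_n$ and all its conjugates over $F_n$ lie in $W_n^\circ$. Their heights tend to $0$, so $[F_n(w_n):F_n]$ is bounded by Theorem \ref{thm:ggk}. The simple factors of $C$ have dimension at most $g$. Comparing \eqref{eq:Fn} and \eqref{eq:wn} with Theorem \ref{thm:bg}, we see that the image of $w_n$ in each of these factors is torsion. So $w_n$ is torsion for almost all $n$.

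Choose a homomorphism $f: C \to A^m$ with finite kernel, and let $\mathcal{W}$ be the locus of $f(w)$ over $\Qb$ in the $m$-th fibered power of $\cA$. It dominates $S$ and contains a Zariski dense set of torsion points on fibers isogenous to $A_0^m$. By Theorem 1.2 in \cite{Dill}, $\mathcal{W}_\xi$ is a union of torsion cosets. Its component $f(W)$ has finite stabilizer, so it is a torsion point. Thus $w$ is torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Since $\sum_p 1/p$ diverges, for each $k \in \N$ there is $P_k$ such that the natural numbers with at least $k$ distinct prime factors below $P_k$ have density at least $1-2^{-k}\delta$. Let $\mathcal{M}_n$ be the set of natural numbers that satisfy this condition for all $k \leq n$. It has density at least $1-\delta$, and it is the set of multiples of a finite set $\mathcal{D}_n$ of squarefree numbers.

Suppose that (2) fails for $(\epsilon,\mathcal{D}) = (1/n,\mathcal{D}_n)$ for every $n$. We obtain data as in \eqref{eq:data} with $\eta_n = 1$ and $N(s_n) \in \mathcal{M}_n$. There are then infinitely many primes each of which divides almost all $N(s_n)$.

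By Lemma \ref{lem:core}(3), we have $C \neq 0$. As $A$ is isotypic, it follows that $A_I = A$. By Proposition \ref{prop:rigid}(2), for each large prime $p$ and almost all $n$, the $p$-part of $\ker\varphi_n$ is defined over $K$. The same holds for an isogeny $\varphi_n': A_0 \to \cA_{s_n}$ of degree $N(s_n)$, because it differs from $\varphi_n$ by an element of $\End(A_0) \otimes \Q$, which commutes with $\Gal_K$.

The quotient of $A_0$ by the $p$-part of $\ker\varphi_n'$ is thus $K$-isogenous to $A_0$. So it receives an isogeny from $A_0$ of degree at most a constant $c = c(A_0,K)$. By the minimality of $N(s_n)$, its $p$-part is at most $c$. Hence no sufficiently large prime divides almost all $N(s_n)$, a contradiction.
\end{proof}

\end{document}
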